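\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{{\sf X}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\sfC}{{\sf C}}
\newcommand{\sfL}{{\sf L}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{{\rm D}_{\ppi}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\LL}{\mathscr L^2(\ppi)}
\newcommand{\WW}{\mathscr W^{1,2}(\ppi)}
\newcommand{\HH}{\mathscr H^{1,2}(\ppi)}
\newcommand{\testv}{{\rm TestV}(\X)}
\newcommand{\testvf}{{\rm TestVF}(\ppi)}
\newcommand{\testvfc}{{\rm TestVF}_c(\ppi)}

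\title{Parallel transport on $\sf RCD$ spaces by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gigli--Pasqualetto theorem on uniqueness and existence of parallel transport on $\RCD$ spaces. The proof also shows that their assumption of bounded covariant derivatives can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Building on the second order calculus of \cite{Gigli}, Gigli and Pasqualetto \cite{GP} defined parallel transport along a Lipschitz test plan $\ppi$ on an $\RCD$ space. They introduced a Sobolev space $\HH$ of vector fields along $\ppi$, with a convective derivative $\D$, and called $V\in\HH$ a parallel transport if $\D V=0$. Their main result is that the parallel transport of a given initial vector is always unique, and that it exists if the space has a \emph{good base}. This is a uniformly non-degenerate base of the tangent module, made of Sobolev vector fields with bounded covariant derivative.

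Their existence proof is carried out in coordinates. It first shows that the dimension is constant, using the Sobolev-to-Lipschitz property. It then extracts bounded connection coefficients and solves a linear ODE in the Banach space $L^2(\ppi)^n$. Finally, an approximation theorem in $W^{1,2}([0,1],L^2(\ppi))$ ensures that the resulting field lies in $\HH$. Here we give a proof that needs none of these steps. We obtain:
\begin{itemize}
\item[i)] Norm preservation and uniqueness on every $\RCD(K,\infty)$ space (Theorem \ref{thm:uni}).
\item[ii)] Existence on every $\RCD(K,\infty)$ space carrying $w_1,\ldots,w_n\in H^{1,2}_C(T\X)$ such that $|z|\le\max_i|\la z,w_i\ra|$ for all vector fields $z$ (Theorem \ref{thm:ex}).
\end{itemize}
A multiple of a good base has the property in (ii), so the theorem of \cite{GP} is recovered in full. The $L^\infty$ bound on $\nabla w_i$, which \cite{GP} singles out as the hard assumption, is never used. Some assumption is necessary, however: in the appendix we show that, contrary to the expectation expressed in \cite{GP}, existence in $\HH$ can fail on the unit interval.

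\bigskip

The idea is to look at the operator $V\mapsto(V_0,\D V)$ on $\HH$. The energy estimate that gives uniqueness also says that its range is closed. Existence thus amounts to showing that a pair $(\bar Z,Z)$ orthogonal to the range is zero. To see why this holds, think of a single curve $\gamma$ in a smooth manifold. Orthogonality means that, in a weak sense, $Z$ is parallel and vanishes at time $1$. Pairing with $w_i$ gives
\[
\la Z_t,w_i\ra=-\int_t^1\la Z_s,\nabla_{\gamma'_s}w_i\ra\,\d s .
\]
The left hand sides control $|Z_t|$, so $Z=0$ by Gronwall's lemma. This only requires $|\nabla w_i|$ to be square integrable along $\gamma$, which is automatic for almost every curve of a test plan.

\bigskip

Deducing existence from an energy estimate and uniqueness for the adjoint problem is a classical method for symmetric systems, see Friedrichs \cite{Friedrichs} and Lax--Phillips \cite{LP}. The functional spaces, the Leibniz formula, the continuous representative and the uniqueness argument are due to \cite{GP}. We prove again, in shorter form, all that we need about them, so that no result of \cite{GP} is assumed.

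The closest later work is that of Caputo, Gigli and Pasqualetto \cite{CGP}. By vanishing viscosity they prove existence in the larger space $\WW$, without uniqueness. They also prove existence and uniqueness in an intermediate space, along Regular Lagrangian Flows on non-collapsed spaces. Neither statement provides a solution in $\HH$.

\section{Some preliminary notions}

Throughout, $(\X,{\sf d},\mm)$ is an $\RCD(K,\infty)$ space, $\Gamma(\X):=C([0,1],\X)$, $\e_t(\gamma):=\gamma_t$, and $\mathcal L_1$ is the Lebesgue measure on $[0,1]$. We fix a \emph{Lipschitz test plan} $\ppi$, that is, a Borel probability measure on $\Gamma(\X)$ concentrated on $\sfL$-Lipschitz curves and such that $(\e_t)_*\ppi\le\sfC\mm$ for all $t$, for some constants $\sfL,\sfC$. The letter $A$ always denotes a Borel subset of $\Gamma(\X)$. This section lists the results that we use without proof.

\subsection{Differential calculus}

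\paragraph{Covariant derivative.} (See \cite[Sections 2.3, 3.2, 3.4]{Gigli}.) The tangent module $L^2(T\X)$ is a separable Hilbert module generated by gradients of functions in $W^{1,2}(\X)$. Test functions are the bounded Lipschitz functions $f\in D(\Delta)$ with $\Delta f\in W^{1,2}(\X)$, and $\testv$ is the linear span of the fields $f\nabla g$ with $f,g$ test functions. The elements of $\testv$ are bounded, are dense in $L^2(T\X)$ and belong to $W^{1,2}_C(T\X)$. Their closure in the latter space is $H^{1,2}_C(T\X)$.

For $v\in W^{1,2}_C(T\X)$ and $w\in\testv$, let $\nabla v(\cdot,w)\in L^2(T\X)$ be the field representing $z\mapsto\la\nabla_zv,w\ra$. It satisfies $|\nabla v(\cdot,w)|\le|\nabla v|_{\sf HS}|w|$. Compatibility with the metric says that for $v,w\in\testv$ we have
\begin{equation}\label{eq:metric}
\la v,w\ra\in W^{1,2}(\X),\qquad \nabla\la v,w\ra=\nabla v(\cdot,w)+\nabla w(\cdot,v).
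\end{equation}

\paragraph{Pullback.} (See \cite[Sections 1.2, 1.6]{Gigli}.) The pullback $H_t:=\e_t^*L^2(T\X)$ is a Hilbert module over $(\Gamma(\X),\ppi)$. We write $(U,U'):=\int\la U,U'\ra\,\d\ppi$ for its scalar product and $\|U\|$ for its norm. The linear map $\e_t^*:L^2(T\X)\to H_t$ satisfies $\la\e_t^*v,\e_t^*w\ra=\la v,w\ra\circ\e_t$, so its norm is at most $\sqrt\sfC$. The \emph{simple} elements $\sum_j\chi_{A_j}\e_t^*v_j$, with $(A_j)$ a finite Borel partition and $v_j\in\testv$, are dense in $H_t$. By the Riesz theorem for Hilbert modules, an $L^\infty(\ppi)$-linear map $\ell:H_t\to L^1(\ppi)$ such that $|\ell(U)|\le h|U|$, with $h\in L^2(\ppi)$, is the pointwise scalar product with a unique element of $H_t$, whose pointwise norm is at most $h$.

\paragraph{Speed of the plan.} (See \cite[Theorem 2.3.18]{Gigli}.) For a.e.\ $t$ there is $\ppi'_t\in H_t$, with $|\ppi'_t|\le\sfL$, such that for every $f\in W^{1,2}(\X)$
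\begin{equation}\label{eq:speed}
\frac{\d}{\d t}\,f\circ\e_t=\la\e_t^*\nabla f,\ppi'_t\ra\qquad\text{in $L^1(\ppi)$, for a.e.\ }t.
\end{equation}
By the definition of Sobolev function, $t\mapsto f\circ\e_t\in L^1(\ppi)$ is Lipschitz, with constant at most $\sfL\sqrt\sfC\,\|\nabla f\|_{L^2}$. Hence it is the integral of its derivative.

\subsection{Measurable families of vectors}\label{se:meas}

A \emph{vector field along $\ppi$} is a family $V=(V_t)_{t\in[0,1]}$ with $V_t\in H_t$. A sequence $(E_k)$ of such fields is \emph{fundamental} if the functions $t\mapsto(E_{k,t},E_{l,t})$ are measurable and, for each $t$, the $E_{k,t}$ span a dense subspace of $H_t$. Call $V$ measurable with respect to $(E_k)$ if all the functions $t\mapsto(V_t,E_{k,t})$ are measurable. We use the construction of direct integrals \cite[Part II, Chapter 1]{Dixmier}: the scalar product of two such fields is measurable in $t$, and those with $\int_0^1\|V_t\|^2\,\d t<\infty$, taken up to a.e.\ equality, form a Hilbert space.

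We also use Pettis' theorem, by which a weakly measurable map into the separable space $L^1(\ppi)$ is strongly measurable, and the identification $L^1([0,1],L^1(\ppi))=L^1(\ppi\times\mathcal L_1)$. For both see \cite{DU}.

\section{The functional spaces}

\subsection{The space \texorpdfstring{$\LL$}{L2}}

\begin{definition}[Test and square integrable fields]\label{def:l2}
The space $\testvf$ is the linear span of the fields
\begin{equation}\label{eq:elem}
V_t=\varphi(t)\,\chi_A\,\e_t^*v,
\end{equation}
with $\varphi:[0,1]\to\mathbb R$ Lipschitz and $v\in\testv$. Its elements that vanish for $t$ near $0$ and $1$ form $\testvfc$.

A field $V$ is \emph{measurable} if $t\mapsto(V_t,W_t)$ is measurable for all $W\in\testvf$. The space $\LL$ consists of the measurable fields with $\|V\|_{\LL}^2:=\int_0^1\|V_t\|^2\,\d t<\infty$, up to equality for a.e.\ $t$.
\end{definition}

\begin{lemma}\label{le:l2}
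The space $\LL$ is a Hilbert space in which $\testvfc$ is dense. It contains $\ppi'$ and the fields \eqref{eq:elem} with $v\in L^2(T\X)$. For $V,W\in\LL$, the functions $\la V_t,W_t\ra$ define an element of $L^1(\ppi\times\mathcal L_1)$.
\end{lemma}

\begin{proof}
By Fubini's theorem, the scalar product of two fields \eqref{eq:elem} with $v\in L^2(T\X)$ is measurable in $t$. Consider the fields $\chi_A\e_t^*v$, where $A$ runs through a countable algebra generating the Borel sets, and $v$ through a countable dense subset either of $\testv$ or of the set of gradients. Both choices give a fundamental sequence $(E_k)$; for the second, note that $\e_t^*(\chi_B\nabla f)=\chi_{\e_t^{-1}(B)}\e_t^*\nabla f$ for $B\subset\X$ Borel. By Section \ref{se:meas}, measurability with respect to either sequence is equivalent to that of Definition \ref{def:l2}, and $\LL$ is a Hilbert space.

The second sequence shows that $\ppi'$ is measurable, because $(\ppi'_t,\chi_A\e_t^*\nabla f)=\frac\d{\d t}\int_Af\circ\e_t\,\d\ppi$. The first one gives the density: if $V$ is orthogonal to $\varphi E_k$ for all $k$ and all $\varphi\in C^1_c(0,1)$, then $V_t=0$ for a.e.\ $t$.

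Finally, $\chi_AV$ is measurable whenever $V$ is. So $t\mapsto\int_A\la V_t,W_t\ra\,\d\ppi$ is measurable for every $A$, and the last claim follows from Pettis' theorem and the Cauchy--Schwarz inequality.
\end{proof}

In \cite{GP}, where the link with direct integrals is also pointed out, one asks for Borel measurability with respect to a fundamental sequence of test fields. This gives the same space, since $V_t$ can be set to zero on a negligible Borel set of times.

\subsection{The spaces \texorpdfstring{$\WW$ and $\HH$}{W12 and H12}}

For $v\in W^{1,2}_C(T\X)$ and a.e.\ $t$, the covariant derivative of $v$ in the direction $\ppi'_t$ is the element $\Cov_t(v)\in H_t$ determined by
\begin{equation}\label{eq:cov}
\la\Cov_t(v),\e_t^*w\ra=\big\la\e_t^*\big(\nabla v(\cdot,w)\big),\ppi'_t\big\ra\qquad\forall w\in\testv.
\end{equation}
Indeed, the right hand side is linear in $w$ and bounded in modulus by $\sfL\,|\nabla v|_{\sf HS}\circ\e_t\,|\e_t^*w|$. It therefore extends, with the same bound, first to simple elements and then to an $L^\infty(\ppi)$-linear map on $H_t$. The Riesz theorem gives $\Cov_t(v)$, together with
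\begin{equation}\label{eq:covbound}
|\Cov_t(v)|\le\sfL\,|\nabla v|_{\sf HS}\circ\e_t .
\end{equation}
By \eqref{eq:cov}, \eqref{eq:covbound} and Lemma \ref{le:l2}, the field $t\mapsto\Cov_t(v)$ belongs to $\LL$. (In \cite{GP}, $\Cov_t(v)$ is the value at $\ppi'_t$ of the continuous $L^0(\ppi)$-linear map sending $\e_t^*z$ to $\e_t^*\nabla_zv$. That value satisfies \eqref{eq:cov} by linearity and density, so the two definitions agree.)

The \emph{convective derivative} of the field \eqref{eq:elem} is
\begin{equation}\label{eq:D}
\D V_t:=\chi_A\big(\varphi'(t)\,\e_t^*v+\varphi(t)\,\Cov_t(v)\big).
\end{equation}

\begin{lemma}[Leibniz formula]\label{le:leib}
Formula \eqref{eq:D} defines a linear map $\D:\testvf\to\LL$. For $V,W\in\testvf$ and $s,t\in[0,1]$ we have
\begin{equation}\label{eq:leib}
\la V_t,W_t\ra-\la V_s,W_s\ra=\int_s^t\la\D V_r,W_r\ra+\la V_r,\D W_r\ra\,\d r\qquad\text{in }L^1(\ppi).
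\end{equation}
\end{lemma}

\begin{proof}
Let $v,w\in\testv$. Applying \eqref{eq:speed} to $f=\la v,w\ra$ and using \eqref{eq:metric} and \eqref{eq:cov}, we get
\[
\frac\d{\d t}\la\e_t^*v,\e_t^*w\ra=\la\Cov_t(v),\e_t^*w\ra+\la\e_t^*v,\Cov_t(w)\ra .
\]
The product rule and bilinearity give \eqref{eq:leib}, whichever decompositions of $V,W$ into fields \eqref{eq:elem} are used to compute $\D V,\D W$. In particular, if $V_t=0$ for a.e.\ $t$, then $\D V$ is orthogonal to $\testvfc$, hence zero. Thus $\D V$ does not depend on the decomposition.
\end{proof}

\begin{definition}[Sobolev fields along $\ppi$]
A field $V\in\LL$ belongs to $\WW$ if there is $\D V\in\LL$, necessarily unique, such that
\begin{equation}\label{eq:weak}
\int_0^1(V_t,\D W_t)\,\d t=-\int_0^1(\D V_t,W_t)\,\d t\qquad\forall W\in\testvfc.
\end{equation}
We set $\|V\|_{\WW}^2:=\|V\|^2_{\LL}+\|\D V\|^2_{\LL}$ and let $\HH$ be the closure of $\testvf$ in this norm.
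\end{definition}

By \eqref{eq:leib}, test fields do belong to $\WW$, and for them the two meanings of $\D$ agree. Since \eqref{eq:weak} is stable under $\LL$-convergence of $V$ and $\D V$, both $\WW$ and $\HH$ are Hilbert spaces.

\begin{proposition}[Energy estimate]\label{prop:energy}
Each $V\in\HH$ has a unique representative such that $\sup_t\|V^k_t-V_t\|\to0$ whenever test fields $V^k$ converge to $V$ in $\WW$. For these representatives, the maps $V\mapsto V_t$ are linear and continuous, \eqref{eq:leib} holds on $\HH$, and
\begin{equation}\label{eq:energy}
\sup_t\|V_t\|\le\|V_s\|+2\|\D V\|_{\LL}\qquad\forall s\in[0,1].
\end{equation}
For $v\in H^{1,2}_C(T\X)$, the field \eqref{eq:elem} is such a representative of an element of $\HH$, and \eqref{eq:D} holds.
\end{proposition}

\begin{proof}
Let $V$ be a test field and $S:=\sup_t\|V_t\|<\infty$. Integrating \eqref{eq:leib} with $W=V$ gives
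\[
S^2\le\|V_s\|^2+2S\|\D V\|_{\LL}\le S\big(\|V_s\|+2\|\D V\|_{\LL}\big),
\]
which is \eqref{eq:energy}. Averaging in $s$ yields $S\le3\|V\|_{\WW}$.

Hence, if test fields $V^k$ converge to $V\in\HH$, then $V^k_t$ converges in $H_t$ uniformly in $t$. The limit represents $V$ and is independent of the sequence. Both estimates and \eqref{eq:leib} pass to the limit.

For the last claim, approximate $v$ in $W^{1,2}_C(T\X)$ by elements of $\testv$. The right hand side of \eqref{eq:elem} then converges uniformly in $t$, and that of \eqref{eq:D} converges in $\LL$ by \eqref{eq:covbound}.
\end{proof}

This is the continuous representative of \cite{GP}, which is defined by the same limit. We always use it from now on.

\section{Parallel transport}

\subsection{Definition and uniqueness}

\begin{definition}[Parallel transport]
A field $V\in\HH$ is called a \emph{parallel transport along $\ppi$} if $\D V=0$.
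\end{definition}

\begin{theorem}[Norm preservation and uniqueness]\label{thm:uni}
Let $\ppi$ be a Lipschitz test plan on an $\RCD(K,\infty)$ space. If $V$ is a parallel transport along $\ppi$, then $|V_t|^2\in L^1(\ppi)$ does not depend on $t$. Two parallel transports that agree at one time agree at all times.
\end{theorem}

\begin{proof}
For the first claim take $W=V$ in \eqref{eq:leib}. For the second, apply the first to the difference.
\end{proof}

\subsection{Existence on spaces with a Sobolev frame}

\begin{definition}[Sobolev frame]
We call $w_1,\ldots,w_n\in H^{1,2}_C(T\X)$ a \emph{Sobolev frame} if
\begin{equation}\label{eq:frame}
|z|\le\max_i|\la z,w_i\ra|\quad\mm\text{-a.e.}\qquad\forall z\in L^2(T\X).
\end{equation}
\end{definition}

Let us compare this with the hypothesis of \cite{GP}. There $\X$ is an $\RCD(K,N)$ space, with dimensional decomposition $\X_1,\ldots,\X_n$. Fields $w_1,\ldots,w_n\in H^{1,2}_C(T\X)$ form a \emph{good base} if, for some $M>0$:
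\begin{itemize}
\item[(a)] for each $k$, the fields $w_1,\ldots,w_k$ are a base of $L^2(T\X)$ on $\X_k$, and $\mm$-a.e.\ on $\X_k$
\[
M^{-1}<|w_i|<M\quad(i\le k),\qquad|\la w_i,w_j\ra|<\frac1{M^2k}\quad(i,j\le k,\ i\ne j);
\]
\item[(b)] $|\nabla w_i|_{\sf HS}\le M$ $\mm$-a.e., for every $i$.
\end{itemize}

\begin{lemma}\label{le:good}
If $w_1,\ldots,w_n\in H^{1,2}_C(T\X)$ satisfy {\rm(a)}, then the fields $n^2M^3w_i$ form a Sobolev frame.
\end{lemma}

\begin{proof}
We work on $\X_k$. By density it is enough to consider $z=\sum_{j\le k}h_jw_j$ with $h_j\in L^\infty(\mm)$. Put $h:=\max_j|h_j|$, so that $|z|\le kMh$. On the set where $|h_i|=h$ we have
\[
|\la z,w_i\ra|\ge\frac h{M^2}-\frac{(k-1)h}{M^2k}=\frac h{M^2k}\ge\frac{|z|}{k^2M^3}.\qedhere
\]
\end{proof}

\begin{theorem}[Existence]\label{thm:ex}
Let $(\X,{\sf d},\mm)$ be an $\RCD(K,\infty)$ space with a Sobolev frame, for instance an $\RCD(K,N)$ space with a good base. Let $\ppi$ be a Lipschitz test plan. Then
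\[
T:\HH\to H_0\times\LL,\qquad TV:=(V_0,\D V),
\]
is an isomorphism. In particular, for every $\bar V\in\e_0^*L^2(T\X)$ there is exactly one parallel transport $V$ along $\ppi$ with $V_0=\bar V$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:energy}, $T$ is continuous and $\|V\|_{\WW}\le\|V_0\|+3\|\D V\|_{\LL}$. So $T$ is an isomorphism onto a closed subspace. Suppose that $\bar Z\in H_0$ and $Z\in\LL$ satisfy
\begin{equation}\label{eq:orth}
(\bar Z,W_0)+\int_0^1(Z_t,\D W_t)\,\d t=0\qquad\forall W\in\HH.
\end{equation}
We have to show that both vanish.

Let $w_1,\ldots,w_n$ be the frame and $\psi\in L^\infty(0,1)$. By Proposition \ref{prop:energy} we may take $W_t:=\big(\int_0^t\psi\big)\chi_A\,\e_t^*w_i$ in \eqref{eq:orth}. As $W_0=0$, formula \eqref{eq:D} and Fubini's theorem give
\[
\int_A\int_0^1\psi(t)\Big(\la Z_t,\e_t^*w_i\ra+\int_t^1\la Z_s,\Cov_s(w_i)\ra\,\d s\Big)\d t\,\d\ppi=0 .
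\]
The bracket is in $L^1(\ppi\times\mathcal L_1)$ by Lemma \ref{le:l2}, and $A,\psi$ are arbitrary. Therefore
\begin{equation}\label{eq:adj}
\la Z_t,\e_t^*w_i\ra=-\int_t^1\la Z_s,\Cov_s(w_i)\ra\,\d s\qquad(\ppi\times\mathcal L_1)\text{-a.e.}
\end{equation}

By \eqref{eq:frame}, the inequality $|U|\le\max_i|\la U,\e_t^*w_i\ra|$ holds $\ppi$-a.e.\ for simple $U\in H_t$, and hence for all $U\in H_t$. We apply it to $Z_t$ and put $g_s:=\sfL\max_i|\nabla w_i|_{\sf HS}\circ\e_s$. Then \eqref{eq:adj} and \eqref{eq:covbound} yield
\begin{equation}\label{eq:gron}
|Z_t|\le\int_t^1g_s\,|Z_s|\,\d s\qquad(\ppi\times\mathcal L_1)\text{-a.e.}
\end{equation}

Both $g$ and $|Z|$ belong to $L^2(\ppi\times\mathcal L_1)$, the former because $(\e_s)_*\ppi\le\sfC\mm$. So for $\ppi$-a.e.\ fixed curve they belong to $L^2(0,1)$, and Gronwall's argument applies. Namely, the right hand side $u(t)$ of \eqref{eq:gron} is absolutely continuous with $-u'\le gu$. Thus $u(t)\exp\big(\int_0^tg_s\,\d s\big)$ is non-negative, non-decreasing and zero at $t=1$, which forces $u=0$.

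Hence $Z=0$. Now \eqref{eq:orth} says that $\bar Z$ is orthogonal to all simple elements of $H_0$, so $\bar Z=0$ as well. The required parallel transport is $T^{-1}(\bar V,0)$.
\end{proof}

\appendix
\section{A test plan with no non-zero parallel transport}

The hypothesis of Theorem \ref{thm:ex} cannot simply be removed, because test vector fields have no normal component at a boundary. A similar loss of the normal component is known for transport along reflecting Brownian motion, see the introduction of \cite{Misumi} and the references given there.

\begin{proposition}
Let $\X=[0,1]$, with the Euclidean distance and the Lebesgue measure. Let $\ppi$ be the law of the curve $\gamma^a_t:=|t-a|$, with $a$ uniformly distributed in $[0,1]$. Then $\ppi$ is a Lipschitz test plan, and the only parallel transport along it is $V=0$.
\end{proposition}

\begin{proof}
We can take $\sfL=1$ and $\sfC=2$. Identify vector fields on $\X$ with functions, and $H_t$ with $L^2([0,1],\d a)$. Then $\e_t^*v=v(|t-a|)$ and $\ppi'_t={\rm sign}(t-a)$.

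Here $\Delta$ is the Neumann Laplacian, so every $v\in\testv$ is absolutely continuous with $v(0)=0$. A test field along $\ppi$ is therefore a function $V(a,t)$, absolutely continuous in $t$, with $V(a,a)=0$ and $\D V=\partial_tV$. It follows that $|V(a,0)|\le\int_0^1|\partial_tV(a,t)|\,\d t$, whence $\|V_0\|\le\|\D V\|_{\LL}$. By Proposition \ref{prop:energy} this inequality extends to $\HH$. A parallel transport thus has $V_0=0$, and it vanishes by Theorem \ref{thm:uni}.
\end{proof}

\end{document}
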